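# An Exact Scrambling Criterion for Interleaved Benchmarking with Single-Qubit References

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-entropy benchmarking (XEB) with single-qubit references relies on the target gate to randomize its own errors. Here we determine which $n$-qubit gates do so, and how fast. We bound the spectral gap of the benchmarking circuit from both sides by a quantity computed from the spreading of single-qubit Pauli operators. For a single gate, the lower bound loses only a universal constant times the light-cone size, and this loss is unavoidable. For arbitrary error channels with infidelity below a fixed fraction of the gap, the decay rate equals the fidelity up to an explicit second-order bias. We also classify all gates for which the method fails at first order. They include the three-ion Mølmer–Sørensen gate, whose circuits converge exactly to Porter–Thomas statistics. The recently proposed Porter–Thomas criterion is therefore not sufficient. For such gates, a parity-resolved fit restores second-order accuracy.

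---

**Introduction.** Interleaved benchmarking estimates the fidelity of a gate by inserting it between random reference operations [1]. On large processors the references are usually layers of single-qubit gates, and the data are analyzed by XEB [2]. Such layers cannot turn an error into a global depolarizing channel, so the missing randomization must come from the gate under test. Protocols that avoid this requirement use special structure, such as that of Clifford gates [3] or of two-qubit gates [4].

Simakov *et al.* [5] recently derived the reference correction for this setting. They proposed to accept a gate when its circuits reproduce the Porter–Thomas (PT) distribution, and checked this numerically for several gates. Two questions remain: (i) for which gates the decay actually measures the fidelity, and (ii) what circuit depth and noise level this requires. For two qubits, Dubovitskii and Makhlin [6] found the decay rates, the leading bias and the exceptional gates, and left the multi-qubit classification open. General benchmarking theories describe the decay by perturbing a gapped ideal circuit [7–9], and so need the gap as an input. Strong gap bounds are known for circuits of individually randomized two-qubit gates and for random Pauli rotations [10–14]. To our knowledge, none covers an arbitrary fixed multi-qubit gate.

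In this work, we bound that gap for every gate, and for every periodic sequence of gates, on any number of qubits. The bound yields a necessary and sufficient scrambling criterion and a rigorous error bar for the extracted fidelity. It also gives the complete list of exceptional gates, some of which pass the PT test.

**Benchmarking preliminaries.** Let $n\ge2$ and $d=2^n$. A *cycle* is a list of unitaries $G_1,\dots,G_K$, with $K=1$ for a single target gate. The cycle is applied $m$ times to $|0\dots0\rangle$. Every gate, and the final readout, is preceded by a fresh layer of independent single-qubit gates, either Haar random or uniformly Clifford. The signal is the circuit-averaged linear cross-entropy

$$
\chi(m)=\overline{\,d\sum_z p_{\rm ideal}(z)\,p_{\rm meas}(z)-1\,}. \tag{1}
$$

Let $R_t$ be the Pauli transfer matrix of $G_t$. The gate is followed by an error channel $E_t$, which includes the error of the next reference layer. We assume that $E_t$ is the same in every cycle and does not depend on which single-qubit gates were drawn. It may be coherent, correlated and non-unital. State preparation and measurement (SPAM) errors are fixed but arbitrary. The depolarizing fidelities and process infidelities are

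$$
p_t=\frac{\operatorname{Tr}E_t-1}{d^2-1},\qquad r_t=1-\frac{\operatorname{Tr}E_t}{d^2},\qquad p=\prod_tp_t,\qquad r=\sum_tr_t. \tag{2}
$$

After single-qubit averaging, a Pauli string is characterized only by its support, the set of qubits on which it acts [6,15]. The ideal cycle then becomes a Markov transfer matrix $W$ on the $2^n-1$ nonempty supports (Appendix A). We define the gap as

$$
\Delta=1-s_2(W)^2, \tag{3}
$$

where $s_2$ is the second largest singular value with respect to the stationary distribution.

**Scrambling criterion from operator spreading.** Although $W$ is exponentially large, its gap is controlled by the evolution of only $3n$ operators. Put $U_t=G_t\cdots G_1$, and assign to each set $S$ of at least two qubits the weight

$$
w_S=\frac13\sum_{t=1}^K\ \sum_{\sigma}\ \sum_{\operatorname{supp}P=S}\left(\frac{\operatorname{Tr}(P\,U_t^\dagger\sigma U_t)}{d}\right)^2. \tag{4}
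$$

Here $\sigma$ runs over the $3n$ single-qubit Pauli operators and $P$ over Pauli strings. The sets with $w_S>0$ are the edges of a weighted hypergraph. Its minimum cut and its even weight define

$$
\kappa_{\rm cut}=\min_{B}\sum_{S\text{ meets both }B\text{ and }B^c}w_S,\qquad
\kappa_{\rm even}=\sum_{|S|\text{ even}}w_S,\qquad
\kappa=\min(\kappa_{\rm cut},\kappa_{\rm even}), \tag{5}
$$

where $B$ ranges over nonempty proper subsets of the qubits. Let $\ell\le n$ be the light-cone size: the largest number of qubits reached by the operators of one qubit under $O\mapsto VOV^\dagger$, with $V=G_t\cdots G_{s+1}$ and $0\le s<t\le K$.

Our main result is that *for every $n\ge2$ and every cycle,*

$$
\boxed{\ \frac{\kappa}{\kappa+135\,\ell K^2}\ \le\ \Delta\ \le\ 18\,\kappa\ } \tag{6}
$$

The proof is given in Appendices B and C. The scrambling criterion follows: a cycle has a gap if and only if its hypergraph is connected and has an edge of even size.

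For Clifford cycles and for cycles of constant depth, the hypergraph has polynomially many edges, and $\kappa$ is computable in polynomial time [16]. For Clifford cycles all weights are multiples of $1/3$. Every single Clifford gate thus has either $\Delta=0$ or $\Delta\ge1/(406\,n)$.

Two families show that Eq. (6) has the right scaling (Appendix F). First, apply CZ gates simultaneously on all edges of a connected graph of maximum degree $D$. If some vertex has odd degree, then $\Delta\ge1/[102(D+1)]$, independently of $n$. Second, the gate $\mathrm C^{n-1}\mathrm Z$ has $\kappa=8n/(3d)$, $\ell=n$, and

$$
\frac{2^{-n}}{51}\le\Delta\le14\cdot2^{-n}. \tag{7}
$$

Hence the factor $\ell$ in Eq. (6) cannot be removed.

**Fidelity extraction under general noise.** Appendix D proves the following. *If $\Delta>0$ and $r\le\Delta/100$, there are real numbers $A$ and $\lambda$, with $\lambda$ independent of SPAM, such that for all $m$*

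$$
|\chi(m)-A\lambda^m|\le2\left(\tfrac43\right)^n\left(1-\tfrac\Delta4\right)^m, \tag{8}
$$

$$
|\lambda-p|\le\frac{5r^2}{\Delta}\le5r^2\left(1+\frac{135\,\ell K^2}{\kappa}\right). \tag{9}
$$

As $r\to0$, the amplitude $A$ tends to a SPAM constant, which equals $(d-1)/(d+1)$ for ideal SPAM. The transient lasts $O(n/\Delta)$ cycles. The noise condition and the bias contain no factor of the dimension. Coherent errors, whose amplitude is of order $\sqrt r$, also bias the decay only at order $r^2$.

For a single gate, write the total error as $E_{\rm ref}E_G$ and let the reference error be a Pauli channel. Then

$$
\left|\frac{\lambda}{p_{\rm ref}}-p_G\right|\le\frac{1}{p_{\rm ref}}\left(\frac{5r^2}{\Delta}+r_{\rm ref}\,r_G\right). \tag{10}
$$

Independent single-qubit depolarizing errors $e_i$ give $p_{\rm ref}=[\prod_i(4-3e_i)-1]/(4^n-1)$. For two qubits this is $1-\frac45(e_1+e_2)$ to first order, the correction of Ref. [5]. Equation (10) supplies its systematic error bar for any number of qubits and any target-gate error.

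**Exceptional gates.** A gate that moves qubits around may scramble only after several repetitions, so $\kappa=0$ at $K=1$ does not yet imply failure. We call $G$ *exceptional* if at least one of the following holds.

(a) The qubits split into two or more blocks, and $G$ is a product of gates on the blocks followed by a permutation of the blocks.

(b) $G^{T}Y^{\otimes n}G\propto Y^{\otimes n}$. Equivalently, $G$ conserves the parity of the weight of Pauli strings.

Appendix E establishes a dichotomy. *If $G$ is not exceptional, the cycle of $2n$ copies of $G$ has $\kappa>0$, and the decay per gate equals its depolarizing fidelity up to $O(r^2)$ for all weak noise. If $G$ is exceptional, equal single-qubit depolarizing errors $e$ with ideal SPAM give*

$$
\liminf_{m\to\infty}\chi(m)^{1/m}\ge p+c\,e \tag{11}
$$

*for $K=1$, some $c>0$, and all sufficiently small $e$.* In the second case the fidelity is overestimated at first order. For $n=2$ this recovers the list of Ref. [6], namely local gates and SWAP combined with local gates. The parity obstruction is the one found for Hamiltonian simulation by Bremner, Dodd, Nielsen and Bacon [17], whose classification we use.

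Class (b) contains familiar operations. One is a simultaneous CZ layer on any graph with even degrees, such as a ring. Another is the maximally entangling Mølmer–Sørensen gate on any odd number of ions. Consider

$$
G=\exp\!\left[-\tfrac{i\pi}{4}(X_1X_2+X_1X_3+X_2X_3)\right]. \tag{12}
$$

With Haar-random references, its circuits converge to the uniform distribution on the compact symplectic group. This group acts transitively on states (see also Ref. [18]), so the output probabilities converge *exactly* to the PT law. Nevertheless, the signal has two decay rates. To first order, odd strings decay at rate $5e/2$ and even strings at rate $2e$, while $1-p=16e/7$. A late-time fit misses one eighth of the error, however small $e$ is.

The same data can be used to repair the estimate. Write $\chi=\sum_{S\ne\emptyset}\overline{\langle Z_S\rangle_{\rm ideal}\langle Z_S\rangle_{\rm meas}}$, and fit the sums over odd and even $|S|$ separately. For a gate in class (b) with $\kappa_{\rm cut}>0$, set $\Delta'=\kappa_{\rm cut}/(\kappa_{\rm cut}+135\,\ell)$. If $r\le\Delta'/100$, then

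$$
\bigl|\pi_{\rm o}\lambda_{\rm odd}+(1-\pi_{\rm o})\lambda_{\rm even}-p\bigr|\le\frac{5r^2}{\Delta'},\qquad
\pi_{\rm o}=\frac{4^n-(-2)^n}{2(4^n-1)}. \tag{13}
$$

For three qubits, the estimate is $(4\lambda_{\rm odd}+3\lambda_{\rm even})/7$.

**Discussion.** Scrambling must also be faster than the noise, as is known for circuits of two-qubit gates [19]. The gate $\mathrm C^{n-1}\mathrm Z$ shows how severe this requirement can be. With depolarizing error $e$ on each qubit, its late-time error per gate is at most $e+16/(3d)$, whereas the true value is about $3ne/4$. For $2^{-n}\ll e\ll1/n$, the error is underestimated by a factor of order $n$, although the gate is not exceptional.

Our constants are not optimized, and for a few qubits it is better to compute $\Delta$ directly. For example, CZ has $\Delta=8/9$ [6]. The results concern the mean of the linear signal (1). They do not address shot noise, the circuit-dependent least-squares weights used in Ref. [5], or errors that depend on the single-qubit gates drawn. Equations (8) and (9) allow coherent reference errors, but Eq. (10) does not, since these can interfere with coherent target errors [20]. We leave open whether another simple invariant fixes $\Delta$ up to a constant for gates with large light cones.

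**Conclusion.** The validity of benchmarking with single-qubit references is decided by the spreading of single-qubit operators. Their supports must connect all qubits, and some must have even size. These two conditions, made quantitative by $\kappa$, bound the required depth, the tolerable noise and the bias for any multi-qubit gate. They can be checked before an experiment, and they detect failures that limiting output statistics cannot reveal.

## Appendix A: Transfer matrix of the averaged circuit

We work with real $d^2\times d^2$ matrices indexed by Pauli strings, with inner product $\langle x,y\rangle=d^{-2}\operatorname{Tr}x^Ty$. Averaging $y\mapsto CyC^T$ over reference layers $C$ gives an orthogonal projector $\mathcal T$. It deletes off-diagonal entries and averages the diagonal over strings of equal support [15]. Its range $\mathcal V$ consists of diagonal matrices whose entries $x(S)$ depend only on the support. Define

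$$
W_tx=\mathcal T(R_txR_t^T),\qquad M_tx=\mathcal T(E_tR_txR_t^T), \tag{A1}
$$

and put $W=W_K\cdots W_1$ and $M=M_K\cdots M_1$.

These maps preserve $\mathcal V_0=\{x\in\mathcal V:x(\emptyset)=0\}$. Let $v\in\mathcal V_0$ be the positive unit vector that is constant on nonempty supports, and let $\mathcal V_\perp$ be its orthogonal complement in $\mathcal V_0$. Both $W$ and $W^T$ are contractions that fix $v$. Equation (3) thus reads $1-\Delta=\|W|_{\mathcal V_\perp}\|^2$.

Let $\tilde\rho$ and $\rho$ be the vectors of Pauli expectation values in the noisy and ideal circuits, with the identity component of $\rho$ set to zero. After the first reference layer, $\overline{\tilde\rho\rho^T}$ lies in $\mathcal V_0$ and has entries $3^{-|S|}\beta_S$, where $\beta_S=\langle Z_S\rangle$ in the prepared state. Each gate, together with the next layer, applies $M_t$.

If the readout implements $Z_S$ as the observable $O_S$, then $\overline{\langle Z_S\rangle_{\rm ideal}\langle Z_S\rangle_{\rm meas}}=\alpha_Sx(S)$, where $x$ is the final averaged matrix and $\alpha_S=\operatorname{Tr}(O_SZ_S)/d$. Summing over $S\neq\emptyset$ gives

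$$
\chi(m)=\langle x_{\rm out},M^mx_{\rm in}\rangle,\qquad x_{\rm out}(S)=d\,3^{-|S|}\alpha_S,\qquad x_{\rm in}(S)=d\,3^{-|S|}\beta_S. \tag{A2}
$$

Since $|\alpha_S|,|\beta_S|\le1$, both vectors have squared norm at most $\sum_S3^{-|S|}=(4/3)^n$.

## Appendix B: Reduction of the gap to a hypergraph

*Infinitesimal rotations.* The space $\mathcal V$ is a tensor product of $n$ planes. A vector $(x_0,x_1)$ in one plane lists the values on identity and non-identity Paulis, which carry weights $1/4$ and $3/4$. The unit vectors

$$
u_1=(1,1),\qquad u_2=(-2,0),\qquad u_3=(1,-1)
$$

sum to zero and have pairwise overlaps $-1/2$. The space $\mathcal V_\perp$ is the orthogonal complement of $u_1^{\otimes n}$ and $u_2^{\otimes n}$ in $\mathcal V$. Let $D_a=\frac43|u_a\rangle\langle u_a|-\frac13$, which has eigenvalues $1$ and $-1/3$.

For Hermitian $O$, let $J_O$ be the matrix of $Q\mapsto\frac i2[O,Q]$. Take $x\in\mathcal V$ and a Pauli string $P$ with support $S$. The commutator $[J_P,x]$ sends $Q$ to $(x(Q)-x(PQ))\,iPQ$ if $P$ and $Q$ anticommute, and to zero otherwise. Commutators belonging to different $P$ are therefore orthogonal, and

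$$
\|[J_P,x]\|^2=\langle x,(1-s_P)(1-T_P)x\rangle .
$$

Here $(T_Px)(Q)=x(PQ)$, and $s_P$ multiplies $x(Q)$ by the commutation sign of $P$ and $Q$.

The operators $T_P$, $s_P$ and $s_PT_P$ are tensor products. Compressed to the plane of a qubit in $S$, their factors send $(x_0,x_1)$ to

$$
\left(x_1,\tfrac{x_0+2x_1}3\right),\qquad\left(x_0,-\tfrac{x_1}3\right),\qquad\left(x_1,\tfrac{x_0-2x_1}3\right).
$$

These maps are $D_1$, $D_2$ and $-D_3$. Hence

$$
\|[J_P,x]\|^2=\langle x,L_Sx\rangle,\qquad L_S=1-D_1^{\otimes S}-D_2^{\otimes S}+(-1)^{|S|}D_3^{\otimes S}. \tag{B1}
$$

Note that $L_S=0$ for $|S|=1$. Put $H=\sum_Sw_SL_S$. Appendix C shows that $H$ annihilates $u_1^{\otimes n}$ and $u_2^{\otimes n}$, and that

$$
\langle x,Hx\rangle\ge\frac{2\kappa}{135}\|x\|^2\qquad(x\in\mathcal V_\perp). \tag{B2}
$$

*From rotations to twirls.* We compare the two through a Casimir operator, an idea used for random Pauli rotations in Ref. [21]. Let $\mathcal T_{t,i}$ be the twirl over $U_t^\dagger\,\mathrm{SU}(2)_i\,U_t$, with $U_0=1$. Put $\mathcal Q_{t,i}=1-\mathcal T_{t,i}$ and $\mathcal T_t=\prod_i\mathcal T_{t,i}$.

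Under this $\mathrm{SU}(2)$, the matrices decompose into spins $0$, $1$ and $2$, with Casimir eigenvalues $0$, $2$ and $6$. The projector onto spin $0$ is $\mathcal T_{t,i}$, so

$$
2\|\mathcal Q_{t,i}x\|^2\le\sum_{\sigma=X_i,Y_i,Z_i}\bigl\|[J_{U_t^\dagger\sigma U_t},x]\bigr\|^2\le6\|\mathcal Q_{t,i}x\|^2 .
$$

Expand $U_t^\dagger\sigma U_t$ in Pauli strings and sum over $t$ and $i$. By orthogonality and Eqs. (4) and (B1), the middle term becomes $3\langle x,Hx\rangle$. Thus, for $x\in\mathcal V$,

$$
\tfrac12\langle x,Hx\rangle\le\sum_{t=1}^K\sum_i\|\mathcal Q_{t,i}x\|^2\le\tfrac32\langle x,Hx\rangle. \tag{B3}
$$

Also $W=\mathcal U\,\mathcal T_K\cdots\mathcal T_1\mathcal T_0$ on $\mathcal V$, where $\mathcal U$ is conjugation by the orthogonal matrix $R_K\cdots R_1$.

*Lower bound.* This step adapts the detectability lemma [22]. Choose a unit $x\in\mathcal V_\perp$ with $\|W^Tx\|^2=1-\Delta$. Set $z_K=\mathcal U^{-1}x$ and $z_s=\mathcal T_sz_{s+1}$. Then $z_0=W^Tx\in\mathcal V_\perp$, and the losses $\delta_s=\|(1-\mathcal T_s)z_{s+1}\|^2$ sum to $\Delta$.

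Fix $s<t$. Let $N_i$ be the set of $j$ for which $\mathcal T_{s,j}$ does not commute with $\mathcal Q_{t,i}$. Each $j$ lies in at most $\ell$ of the sets $N_i$. Split $\mathcal T_s=\mathcal T^{\rm out}_i\mathcal T^{\rm in}_i$ into the factors outside and inside $N_i$. Since $\mathcal T^{\rm out}_i$ commutes with $\mathcal Q_{t,i}$,

$$
\|\mathcal Q_{t,i}z_s\|\le\|\mathcal Q_{t,i}z_{s+1}\|+\|\mathcal T^{\rm out}_i(1-\mathcal T^{\rm in}_i)z_{s+1}\|. \tag{B4}
$$

Label the joint eigenspaces of the commuting projectors $\mathcal T_{s,j}$ by the set $Z$ of indices $j$ with eigenvalue zero. The operator $\mathcal T^{\rm out}_i(1-\mathcal T^{\rm in}_i)$ projects onto those with $\emptyset\ne Z\subseteq N_i$. A given nonempty $Z$ qualifies for at most $\ell$ values of $i$. The squares of the last term in Eq. (B4) therefore sum over $i$ to at most $\ell\delta_s$.

Now iterate Eq. (B4), starting from $\mathcal Q_{t,i}z_t=0$. The triangle and Cauchy–Schwarz inequalities give

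$$
\Bigl(\sum_i\|\mathcal Q_{t,i}z_0\|^2\Bigr)^{1/2}\le\sum_{s<t}\sqrt{\ell\delta_s}\le\sqrt{\ell K\Delta}.
$$

Squaring, summing over $t$, and using Eqs. (B2) and (B3) yields $\kappa(1-\Delta)/135\le\ell K^2\Delta$. This is the lower bound in Eq. (6).

*Upper bound.* The quantum union bound [23] states that orthogonal projectors obey $\|x\|^2-\|\mathcal T_K\cdots\mathcal T_1x\|^2\le4\sum_t\|(1-\mathcal T_t)x\|^2$. Together with $1-\mathcal T_t\le\sum_i\mathcal Q_{t,i}$ and Eq. (B3), it gives

$$
\Delta\|x\|^2\le6\langle x,Hx\rangle\qquad(x\in\mathcal V_\perp).
$$

Let $x$ be the projection onto $\mathcal V_\perp$ of a product vector $u$, so that $\langle x,Hx\rangle=\langle u,Hu\rangle$. We use two facts: $\langle u_b,D_au_b\rangle=\delta_{ab}$, and the Gram matrix of $u_1^{\otimes n},u_2^{\otimes n}$ is at least $3/4$.

- Take $u=u_1^{\otimes B}\otimes u_2^{\otimes B^c}$ for a minimum cut $B$, as was done for graphs in Ref. [13]. Then $\langle u,Hu\rangle=\kappa_{\rm cut}$ and $\|x\|^2\ge1-\frac43\cdot\frac12=\frac13$.
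- Take $u=u_3^{\otimes n}$. Then $\langle u,Hu\rangle=2\kappa_{\rm even}$ and $\|x\|^2\ge1-\frac43\cdot\frac18=\frac56$.

The two choices give $\Delta\le18\kappa$.

## Appendix C: Gap of a weighted hypergraph

We prove Eq. (B2) for arbitrary weights $w_S\ge0$. For Haar-random gates it is standard to expand in products of $u_1$ and $u_2$, where domain walls lose weight [24,25]. Odd edges also conserve $u_3^{\otimes S}$, so we use all three vectors. This creates one configuration that loses no weight and needs a separate argument.

*Local projectors.* Let $k=|S|\ge2$. Let $\Pi_S$ project onto the span of $u_1^{\otimes S}$ and $u_2^{\otimes S}$ for even $k$, and onto the span of all three $u_a^{\otimes S}$ for odd $k$. For distinct $a,b,c$ we have $D_au_b=(u_c-u_a)/3$. Substituting in Eq. (B1) gives $L_S\Pi_S=0$.

On vectors orthogonal to $u_a^{\otimes S}$ we have $D_a^{\otimes S}\le1/9$, and $D_3^{\otimes S}\ge-1/3$ always. On the kernel of $\Pi_S$, therefore, $L_S\ge2/3$ for odd $k$ and $L_S\ge4/9$ for even $k$. Thus

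$$
H\ge\tfrac49H',\qquad H'=\sum_Sw_S(1-\Pi_S).
$$

It remains to show that the lowest eigenvalue $\theta$ of $H'$ on $\mathcal V_\perp$ is at least $\kappa/30$. We may assume $\theta<\kappa$.

*Colorings.* For a coloring $\xi\in\{1,2,3\}^n$, let $u_\xi=\bigotimes_iu_{\xi_i}$. Give it the weight $V(\xi)=\omega^{\#\{i:\,\xi_i=3\}}$ with $\omega=10/9$. Below we choose expansions $\Pi_Su_\xi=\sum_{\xi'}c_{\xi'}u_{\xi'}$ that depend on, and change, only the colors in $S$. They define nonnegative kernels

$$
q_S(\xi,\xi')=|c_{\xi'}|\,V(\xi')/V(\xi).
$$

Relative to $\xi$, each edge has one of three types.

1. *Neutral:* $\xi$ is constant on $S$, with color 1 or 2 if $k$ is even. Then $\Pi_Su_\xi=u_\xi$, and $q_S$ leaves $\xi$ unchanged.
2. *Rainbow:* $k=3$ and the three colors differ. We claim that $q_S$ can be taken to add a common, uniformly random shift $j$ modulo 3 to these colors.
3. *Lossy:* every other case. We claim that the mass $\sum_{\xi'}q_S(\xi,\xi')$ is at most $9/10$.

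To verify the claims, let $k_a$ count the qubits of color $a$ in $S$. The overlaps with $u_a^{\otimes S}$ are $b_a=(-1/2)^{k-k_a}$, and the Gram matrix of these vectors has off-diagonal entries $g=(-1/2)^k$. On $S$, write the projection as $\sum_ac_au_a^{\otimes S}$.

For even $k$ we have $0<g\le1/4$ and

$$
|c_1|+|c_2|=\max\left\{\frac{|b_1+b_2|}{1+g},\ \frac{|b_1-b_2|}{1-g}\right\}.
$$

If $k_3=0$ and $\xi$ is not constant on $S$, then $b_1$ and $b_2$ have the same sign. The two ratios are at most $(\frac12+2g)/(1+g)\le4/5$ and $2/3$. If $k_3\ge1$, then $|b_1|+|b_2|\le\frac12+g\le1-g$. The mass is then at most $1/\omega=9/10$.

For odd $k$, inverting the Gram matrix gives

$$
c_a=\frac{b_a-\gamma}{1-g},\qquad\gamma=\frac{g\,(b_1+b_2+b_3)}{1+2g}.
$$

Let $k\ge5$, with $\xi$ not constant on $S$. By convexity, sums $\sum_ay^{k-k_a}$ with $0<y<1$ are largest for the color counts $(k-1,1,0)$. Hence $\sum_a|b_a|\le19/32$ and $|\gamma|\le2^{-k}$. Using $\omega/2=5/9$ and $1-g>1$, the mass is at most

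$$
\sum_a\left(\tfrac59\right)^{k-k_a}+2^{-k}(2+\omega^k)\le\tfrac59+\left(\tfrac59\right)^4+2\left(\tfrac59\right)^5+\tfrac1{16}<0.82 .
$$

For $k=3$ with colors $(a,a,b)$, the coefficients of $a$, $b$ and the absent color are $-\frac12,\frac16,-\frac16$. If $a\ne3$, the mass is at most $\frac23+\frac{\omega^3}6<0.9$. If $a=3$, it equals $\frac\omega2+\frac1{3\omega^2}<0.83$.

For a rainbow edge, $c_1=c_2=c_3=1/3$. Write $u_a=\zeta^az+\zeta^{-a}\bar z$, with $\zeta=e^{2\pi i/3}$ and a suitable complex vector $z$. Then

$$
\frac13\sum_{j=0}^2\bigotimes_{i\in S}u_{\xi_i+j}=\zeta^{\sum_{i\in S}\xi_i}\,z^{\otimes3}+\text{c.c.}
$$

The right side depends only on the color sum modulo 3, which vanishes for both rainbow and constant colorings. So the projection $\frac13\sum_au_a^{\otimes S}$ equals the average of the three shifts of $\xi$. These shifts have equal weight $V$, which proves the second claim.

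*Maximum principle.* Let $x\in\mathcal V_\perp$ be an eigenvector with eigenvalue $\theta$, and put $\psi(\xi)=|\langle u_\xi,x\rangle|/V(\xi)$. The $u_\xi$ span $\mathcal V$, so we may normalize $\max\psi=1$. Note that $\psi$ vanishes on the constant colorings 1 and 2. Taking absolute values in $(\sum_Sw_S-\theta)\langle u_\xi,x\rangle=\sum_Sw_S\langle\Pi_Su_\xi,x\rangle$ gives

$$
\theta\,\psi(\xi)\ge\sum_Sw_S\bigl[\psi(\xi)-(q_S\psi)(\xi)\bigr]. \tag{C1}
$$

First fix a triple $S$, and let $\bar\psi$ be the average of $\psi$ over the three shifts on $S$. Let $\mu_S$ be the maximum of $\bar\psi$ over colorings that are rainbow on $S$. Average Eq. (C1) over the three shifts of a maximizer, and consider each edge $S'$.

- The edge $S'=S$ contributes zero.
- If $S'$ is disjoint from $S$, then $q_{S'}$ commutes with the shifts and keeps $S$ rainbow. Its contribution is nonnegative.
- If $S'\ne S$ meets $S$, it is lossy for at least two of the three shifts, as shown next. It contributes at least $w_{S'}(\mu_S-14/15)$.

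For the last case, suppose first that $|S'|=3$. Its color sum changes by $j$ or $2j$, and so vanishes for exactly one shift. An edge of any other size is lossy unless it is constant. It is constant for at most one shift if $|S\cap S'|=1$, and never if $|S\cap S'|\ge2$.

The edges in the last case have total weight at least $\kappa$. For $n\ge4$ they include all edges crossing the cut $S|S^c$, and for $n=3$ they include all even edges. So either $\mu_S\le14/15$ or $\theta\mu_S\ge\kappa(\mu_S-14/15)$. In both cases

$$
\mu_S\le\mu_*:=\frac{14/15}{1-\theta/\kappa}. \tag{C2}
$$

Now apply Eq. (C1) at a coloring with $\psi(\xi)=1$. Either $\xi$ is constant with color 3, and all even edges are lossy, or one color class defines a cut that no neutral edge crosses. The non-neutral edges thus have total weight at least $\kappa$. Each has $(q_S\psi)(\xi)\le\mu_*$, by Eq. (C2) or because it is lossy.

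If $\mu_*<1$, it follows that $\theta\ge\kappa(1-\mu_*)$. Hence $1-\theta/\kappa\le\mu_*$, which is also trivially true if $\mu_*\ge1$. We conclude that $(1-\theta/\kappa)^2\le14/15$, so $\theta\ge\kappa/30$. This proves Eq. (B2).

## Appendix D: Decay under general noise

We perturb around the stationary vector, as in Refs. [6–8], and control each term by the infidelity. All maps in this appendix act on $\mathcal V_0$.

*One layer.* The Pauli twirl of $E_t$ applies no error with probability $1-r_t$, so the diagonal entries of $E_t$ lie in $[1-2r_t,1]$. The adjoint channel contracts the operator norm, so each row of $E_t$ has Euclidean norm at most one. Each row of $E_t-1$ therefore has squared norm at most $2-2(1-2r_t)=4r_t$.

Since $\mathcal T$ depends only on diagonal entries, Cauchy–Schwarz bounds $\|\mathcal T(Ey)\|$ by $\|y\|$ times the largest row norm of $E$. In particular, $\|M_t\|\le1$.

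Split $R_txR_t^T=W_tx+y$, where $\|y\|^2=\|x\|^2-\|W_tx\|^2$. On the first part, the twirled error multiplies by $f_t(S)$, the mean diagonal entry of $E_t$ on support $S$. Applying the row bound to the second part gives

$$
\|(M_t-W_t)x\|\le2r_t\|x\|+2\sqrt{r_t\,(\|x\|^2-\|W_tx\|^2)}. \tag{D1}
$$

Moreover, $M_tv=f_tv$, so $\langle v,M_tv\rangle=p_t$. The part of $M_tv$ orthogonal to $v$ has norm equal to the standard deviation of $f_t$, which is at most $r_t$. The same holds for $M_t^Tv$, with $R_t^TE_tR_t$ in place of $E_t$.

*One cycle.* For a unit $x\in\mathcal V_\perp$, put $\delta=1-\|Wx\|^2\ge\Delta\ge100r$. Expand

$$
M-W=\sum_tM_K\cdots M_{t+1}(M_t-W_t)W_{t-1}\cdots W_1 .
$$

The norm losses in Eq. (D1) sum to $\delta$, so

$$
\|Mx\|\le\sqrt{1-\delta}+2r+2\sqrt{r\delta}\le1-0.28\,\Delta. \tag{D2}
$$

Next write $M_t\cdots M_1v=a_tv+y_t$ with $y_t\perp v$. The one-layer bounds give $\|y_t\|\le\|y_{t-1}\|+r_t$ and $|a_t-p_ta_{t-1}|\le r_t\|y_{t-1}\|$. The transposed product obeys the same bounds. With respect to $v$ and $\mathcal V_\perp$, therefore,

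$$
M=\begin{pmatrix}a&g^T\\h&N\end{pmatrix},\qquad|a-p|\le\frac{r^2}2,\qquad\|g\|,\|h\|\le r,\qquad\|N\|\le1-0.28\,\Delta .
$$

*Dominant eigenvalue.* Since $p\ge1-2r$, every real $z$ with $|z-a|\le\Delta/1000$ satisfies $z-\|N\|\ge\Delta/4$. On this interval,

$$
|g^T(z-N)^{-1}h|\le4r^2/\Delta<\Delta/1000 .
$$

By continuity, the equation $\lambda=a+g^T(\lambda-N)^{-1}h$ has a solution there. It is an eigenvalue of $M$, and $|\lambda-p|\le4r^2/\Delta+r^2/2$. This proves Eq. (9).

The right and left eigenvectors are $v+(\lambda-N)^{-1}h$ and $v+(\lambda-N^T)^{-1}g$. Both corrections have norm at most $\eta=4r/\Delta\le0.04$. The associated rank-one projector $\mathcal P$ thus satisfies

$$
\|\mathcal P-vv^T\|\le\frac{2\eta+2\eta^2}{1-\eta^2}\le\frac{9r}{\Delta}. \tag{D3}
$$

The kernel of $\mathcal P$ is invariant under $M$, and its elements $x_0v+x_\perp$ obey $|x_0|\le\eta\|x_\perp\|$. On this kernel, one application of $M$ multiplies $\|x_\perp\|$ by at most $\|N\|+\eta r\le1-\Delta/4$. Hence $\|M^m-\lambda^m\mathcal P\|\le2(1-\Delta/4)^m$. With Eq. (A2), this proves Eq. (8) for $A=\langle x_{\rm out},\mathcal Px_{\rm in}\rangle$.

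By Eq. (D3), $A$ is within $9(4/3)^nr/\Delta$ of $(\sum_{S\ne\emptyset}\alpha_S)(\sum_{S\ne\emptyset}\beta_S)/(d^2-1)$. The factors $(4/3)^n$, here and in Eq. (8), can be removed in post-processing. It suffices to weight the $Z_S$ components of the simulated input and of the readout by $3^{|S|}/\sqrt{d^2-1}$, which makes $\|x_{\rm in}\|,\|x_{\rm out}\|\le1$.

*Reference correction.* If $E_{\rm ref}$ is diagonal, then $p-p_{\rm ref}p_G$ is the covariance of the diagonal entries of $E_{\rm ref}$ and $E_G$ over non-identity strings. Their standard deviations are at most $r_{\rm ref}$ and $r_G$. This gives Eq. (10).

## Appendix E: Classification of exceptional gates

*Parity conservation.* The map $\tau(O)=Y^{\otimes n}O^TY^{\otimes n}$ reverses products and multiplies a Pauli string of weight $|P|$ by $(-1)^{|P|}$. So $G^\dagger\sigma G$ contains only odd strings exactly when $G\tau(G)$ commutes with $\sigma$. This holds for all single-qubit $\sigma$ exactly when $G\tau(G)\propto1$, which is condition (b). In that case conjugation by $G$ commutes with $\tau$, and so conserves weight parity.

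*Non-exceptional gates.* We use the following result of Ref. [17]. Consider the Lie algebra generated by all single-qubit Paulis and a set of traceless Hamiltonians. It is a direct sum over the connected components of the hypergraph formed by the supports of their Pauli terms. A component of $k$ qubits contributes $\mathfrak{su}(2^k)$ if it has an even edge. Otherwise it contributes the span of its odd strings, which is the compact symplectic algebra for odd $k$ and $\mathfrak{so}(2^k)$ for even $k\ge4$. All these summands are simple.

Let $\mathfrak g_K$ be generated by the operators $G^{-t}\sigma G^t$ with $0\le t\le K$. Since $\mathfrak g_{K+1}$ is generated by $\mathfrak g_0$ and $G^\dagger\mathfrak g_KG$, the sequence is constant once two consecutive terms agree.

Add the number of components to the number of components without an even edge. This count starts at $2n$, stays positive, and decreases whenever the algebra grows. Hence $\mathfrak g_{2n}=\mathfrak g_{2n+1}$, and conjugation by $G$ is an automorphism of $\mathfrak g_{2n}$.

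Suppose that $\kappa=0$ for $K=2n$. If there is no even edge, then (b) holds. Otherwise there are several components. The automorphism permutes their simple summands, and each summand generates the full operator algebra of its block, so (a) holds. A non-exceptional gate therefore has $\kappa>0$, and Eq. (9) shows that $\lambda^{1/(2n)}$ equals the fidelity per gate up to $O(r^2)$.

*Exceptional gates.* Take $K=1$ and depolarizing error $e$ on every qubit. The mean weight of a non-identity string is

$$
\bar w(n)=\frac{3n/4}{1-4^{-n}},
$$

and $p=1-\bar w(n)e+O(e^2)$. We claim that $G$ preserves the span of a set $\mathcal C$ of non-identity strings, defined by their supports, with mean weight $w_{\mathcal C}<\bar w(n)$.

In case (a), take the strings supported inside a single block, and note that $\bar w$ is strictly increasing. In case (b), put $y=(-2)^n$. Then $\sum_P(-1)^{|P|}=y$ and $\sum_P(-1)^{|P|}|P|=3ny/2$, so odd strings have mean weight $\frac{3n}4\frac{y-2}{y-1}$. This equals $\bar w(n)=\frac{3n}4\frac{y^2}{y^2-1}$ only for $n=1$. One of the two parity classes therefore lies below the mean.

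Now $M=(1-e)^{|S|}W$ has nonnegative entries, and ideal SPAM makes $x_{\rm in}$ and $x_{\rm out}$ positive on all nonempty supports. The uniform distribution on $\mathcal C$ is stationary for the chain $W$. Averaging over its trajectories and applying Jensen's inequality gives

$$
\chi(m)\ge\text{const}\cdot\mathbb E\,(1-e)^{|P_1|+\dots+|P_m|}\ge\text{const}\cdot(1-e)^{mw_{\mathcal C}}
$$

with a positive constant. This proves Eq. (11).

*Parity-resolved fit.* Let $G$ satisfy (b), so that all edges are odd and $H'u_3^{\otimes n}=0$. On vectors orthogonal to all three $u_a^{\otimes n}$, the function $\psi$ of Appendix C vanishes on every constant coloring. For $n\ge4$, that proof then uses only $\kappa_{\rm cut}$. For $n=3$ there is a single edge, and $\theta=\kappa_{\rm cut}$ directly. Appendix B thus gives a gap of at least $\Delta'$ on this subspace.

If $x$ is supported on one parity class, the columns of $ERxR^T$ outside that class vanish. So $M$ preserves each class for any error $E$. Appendix D applies within each class, with $v$ its normalized indicator. Each rate is then within $5r^2/\Delta'$ of the mean diagonal entry of $E$ on its class. Weighting by the class sizes gives Eq. (13).

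*The three-ion gate.* The gate (12) satisfies (b) and has the single edge $\{1,2,3\}$ (Appendix F). Up to phases, it lies in the compact symplectic group of the antisymmetric form $Y^{\otimes3}$. By Ref. [17], it generates this group together with the reference layers.

The Kawada–Itô theorem [26] states that a random walk on a compact group converges to Haar measure if its steps generate a dense subgroup and lie in no coset of a proper closed normal subgroup. Here such subgroups are central, so both conditions hold. The group is transitive on the unit sphere of $\mathbb C^8$, and the output state therefore converges to a Haar-random state. Finally, the 36 odd strings have mean weight $5/2$ and the 27 even strings have weight $2$. This gives the rates quoted in the main text.

## Appendix F: Application to specific gates

*CZ gates on a graph.* The operators $Z_i$ are unchanged, while $X_i$ and $Y_i$ spread to the closed neighborhood of $i$. Each vertex thus contributes weight $2/3$ to an edge of size $\deg(i)+1$, and $\ell=D+1$.

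In a connected graph, every cut separates two adjacent vertices, so $\kappa_{\rm cut}\ge4/3$. The number of odd-degree vertices is even, so $\kappa_{\rm even}$ is either zero or at least $4/3$. In the first case the gate satisfies (b). In the second, Eq. (6) gives $\Delta\ge1/[102(D+1)]$.

The gate $\exp(-\frac{i\pi}4\sum_{i<j}X_iX_j)$ equals the CZ layer on the complete graph up to single-qubit gates. It therefore satisfies (b) for odd $n$.

*The gate $\mathrm C^{n-1}\mathrm Z$.* Conjugation fixes $Z_i$ and multiplies $X_i$ and $Y_i$ by $1-\frac4d\sum_{T\not\ni i}(-1)^{|T|}Z_T$. Hence $w_S=32|S|/(3d^2)$.

The sum of $|S|$ over even sets is $n2^{n-2}$. Its sum over sets crossing a cut with $|B|=k$ is

$$
n2^{n-1}-k2^{k-1}-(n-k)2^{n-k-1}\ge n2^{n-2}.
$$

So $\kappa=8n/(3d)$, and Eq. (6) gives the lower bound in Eq. (7).

For the upper bound, let $x$ be the normalized indicator of the support $\{1\}$. Then

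$$
W_{11}=\langle x,Wx\rangle=\frac13+\frac23\Bigl(1-\frac4d\Bigr)^2\ge1-\frac{16}{3d},
$$

so $\|x\|^2-\|Wx\|^2\le32/(3d)$. The component of $x$ in $\mathcal V_\perp$ has squared norm $1-3/(d^2-1)\ge4/5$, which gives $\Delta\le40/(3d)$.

With depolarizing errors and ideal SPAM, keeping only the trajectory that stays on $\{1\}$ gives $\chi(m)\ge\frac13[(1-e)W_{11}]^m$. This is the late-time bound used in the Discussion.
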